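# Sharp transport inequalities and temperature-independent spectral gaps for weighted Gamma distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** F.-Y. Wang proved Poincaré and weak Poincaré inequalities for weighted Gamma distributions on the space of finite measures, and showed that the log-Sobolev inequality fails in infinite dimensions. We prove that Talagrand's inequality for the Hellinger distance nevertheless holds, in a sharp symmetrized form, for the Gamma distribution and all its repulsive perturbations. In particular, their spectral gap is at least 1 at every temperature and intensity. For general potentials we improve Wang's Poincaré and weak Poincaré bounds, and give a criterion for Talagrand's inequality that is also necessary in the radial case. As an application, the Gamma gas on $\mathbb R^d$ with a bounded repulsive finite-range pair potential has exactly one Gibbs measure at every temperature and intensity.

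## 1. Setting and known results

Let $E$ be a standard Borel space, $\mathbb M$ the set of finite measures on $E$, and $\nu\in\mathbb M$ with $\theta=\nu(E)>0$. Under the Gamma distribution $\mathcal G$, the masses $\eta(A)$ of disjoint sets are independent Gamma variables of shape $\nu(A)$ and scale 1. Let $V:\mathbb M\to[-\infty,\infty)$ be measurable and such that $\mu=e^V\mathcal G$ is a probability measure.

For a finite measurable partition $\mathcal P$, put $z_{\mathcal P}(\eta)=(2\sqrt{\eta(A)})_{A\in\mathcal P}$. Cells of $\nu$-measure zero carry no mass almost surely and are omitted. Let $\mathcal C$ be the class of functions $F=f\circ z_{\mathcal P}$ with $f$ bounded and Lipschitz. Their extrinsic derivative exists almost surely, and
$$\nabla F=\sum_{A\in\mathcal P}\frac{\partial_Af(z_{\mathcal P})}{\sqrt{\eta(A)}}\,1_A,\qquad \|\nabla F\|_{L^2(\eta)}=|\nabla f|(z_{\mathcal P}).$$
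For a measurable family of nonnegative operators $\mathcal A_\eta$ on $L^2(\eta)$, set
$$\mathcal E(F)=\int\langle\mathcal A_\eta\nabla F,\nabla F\rangle_{L^2(\eta)}\,d\mu .$$
Let $C_P$ be the best constant in $\operatorname{Var}_\mu F\le C_P\,\mathcal E(F)$ on $\mathcal C$. Since $\mathcal C$ contains the core used in [W], the spectral gap there is at least $1/C_P$. The weak Poincaré inequality with rate $\alpha$ is
$$\mu(F^2)\le\alpha(r)\mathcal E(F)+r\|F\|_\infty^2\qquad(r>0,\ \mu(F)=0).$$

Put $\rho=2\sqrt{\eta(E)}$ and $B_N=\{\rho\le N\}$. Given the direction $\omega=\eta/\eta(E)$, the density of $\rho$ under $\mu$ is proportional to
$$p_\omega(r)=r^{2\theta-1}\exp\big(-r^2/4+V(r^2\omega/4)\big).$$

**Wang's theorems** [W, Theorems 2.1 and 2.2]. Take $\mathcal A=\mathbf 1$; for general $\mathcal A$ see the end of Section 5. If $V=0$, the gap equals 1. Suppose $V$ is differentiable, with $V$ and $\|\nabla V\|_{L^2(\eta)}$ bounded on each $B_N$. Let $\xi(r)=\sup_\omega\partial_r\log p_\omega(r)$ be the largest radial drift, and put
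$$\sigma_k=\sup_{t\ge k}\int_t^\infty e^{\int_k^r\xi}\,dr\int_k^te^{-\int_k^r\xi}\,dr,\qquad \Phi(N)=\Big(1\vee\frac{N^2}{4\theta}\Big)e^{\operatorname{osc}_{B_N}V}.$$
Then
$$1/\mathrm{gap}\le 2\Phi(k+32\sigma_k+1)+32\sigma_k,\tag{1}$$
and the weak Poincaré inequality holds with
$$\alpha(r)=\inf\{2\Phi(N):\mu(\rho>N)\le r/(1+r)\}.\tag{2}$$
If $\nu$ has infinite support, no super Poincaré inequality holds, and hence no log-Sobolev inequality.

The lower bound on the gap given by (1) never exceeds $\min(\frac12,2\theta)\,e^{-\operatorname{osc}_{B_1}V}$. It is therefore exponentially small in the interaction strength.

**Other work.** I know of no later improvement of (1) or (2). Ren and Wang [RW] computed the gap for $V=0$ when an intrinsic derivative is added. For the Dirichlet process, Stannat [S] proved the sharp Poincaré inequality and the failure of the log-Sobolev inequality. Last and Picker [LP] recently gave a new proof of the former and a reverse inequality. In finite dimensions, the order of the Gamma log-Sobolev constant for small shape is due to Miclo [Mi]. Gibbs perturbations of the Gamma process on $\mathbb R^d$ were constructed in [HKPR], where uniqueness was left aside, and their diffusions in [CKL]. The uniqueness results I know for such models with unbounded marks are perturbative; see for example [CDKP].

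## 2. New results

Define the Hellinger distance and its Wasserstein distance by
$$\mathsf d(\eta,\eta')^2=4\int\big(\sqrt{d\eta}-\sqrt{d\eta'}\big)^2,\qquad W(Q,Q')^2=\inf_\pi\int\mathsf d^2\,d\pi,$$
where $\pi$ runs over couplings of $Q$ and $Q'$. Note that
$$|\rho(\eta)-\rho(\eta')|^2\le\mathsf d(\eta,\eta')^2\le\rho(\eta)^2+\rho(\eta')^2.$$
Relative entropy is written $H(\cdot|\cdot)$.

Call $U:\mathbb M\to(-\infty,\infty]$ *multiplicatively convex* if
$$2U(\eta)\le U(e^\phi\eta)+U(e^{-\phi}\eta)$$
for all $\eta$ and all simple functions $\phi$. For $\kappa>0$, call a measurable $V$ *$\kappa$-admissible* if $(1-\kappa)\eta(E)-V$ is multiplicatively convex.

Since $e^t+e^{-t}\ge2$, every repulsive many-body potential
$$V(\eta)=\text{const}-\sum_{j\ge1}\int J_j\,d\eta^{\otimes j},\qquad J_j\ge0\ \text{measurable},\tag{3}$$
is 1-admissible. No smallness or positive definiteness is required.

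**Theorem 1.** *Let $\mathcal A=\mathbf 1$ and let $V$ be $\kappa$-admissible. For all probability measures $Q,Q'$ on $\mathbb M$,*
$$W(Q,Q')^2\le\frac4\kappa\big[H(Q|\mu)+H(Q'|\mu)\big].\tag{4}$$
*Consequently Talagrand's inequality $W(Q,\mu)^2\le\frac4\kappa H(Q|\mu)$ holds, and $C_P\le1/\kappa$. For $V=0$, $\kappa=1$ and every $\nu$, all three constants are optimal.*

Thus every potential (3) has gap at least 1. The Talagrand inequality cannot come from the Otto–Villani theorem, since the log-Sobolev inequality fails already for $V=0$.

**Corollary.** *Let $\mathcal D$ be the law of the Dirichlet process with parameter $\nu$, and $I(\omega,\omega')=\int\sqrt{d\omega\,d\omega'}$. For all laws $Q,Q'$ of random probability measures,*
$$\inf_\pi\int(-2\theta\log I)\,d\pi\le H(Q|\mathcal D)+H(Q'|\mathcal D).$$

As $-2\log\cos x\ge x^2$, this gives Talagrand's inequality with constant $4/\theta$ for the Fisher–Rao distance $2\arccos I$.

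### General potentials

In Theorems 2 and 3, $V$ is only assumed measurable and bounded on each $B_N$. We also assume $\underline a(\rho)\le\mathcal A_\eta\le\bar a(\rho)$ as quadratic forms, where $\underline a,\bar a$ are positive Borel functions and $\bar a$, $1/\underline a$ are locally bounded on $[0,\infty)$. Put $\psi(t)=\int_0^t\bar a^{-1/2}$ and
$$\Phi_*(N)=\Big(\sup_{r\le N}\frac1{\underline a(r)}\Big)\inf_{\kappa,V_0}\frac1\kappa\,e^{\operatorname{osc}_{B_N}(V-V_0)}.$$
The infimum is over $\kappa>0$ and $\kappa$-admissible $V_0$ bounded on $B_N$.

Fix a nonincreasing weight $w:[0,\infty)\to(0,1]$. Let $C_w$ and $C^{\rm ext}_{k,w}$ be the best constants, over $F\in\mathcal C$, in
$$\inf_{c\in\mathbb R}\mu\big(w(\rho)(F-c)^2\big)\le C_w\,\mathcal E(F),\qquad \mu\big(w(\rho)F^2\big)\le C^{\rm ext}_{k,w}\,\mathcal E(F)\ \text{ if }F|_{B_k}=0.$$
Thus $C_1=C_P$. Define the Hardy constant along rays by
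$$h_{k,w}=\operatorname*{ess\,sup}_\omega\ \sup_{t>k}\int_t^\infty w\,p_\omega\,dr\int_k^t\frac{dr}{\underline a\,p_\omega}.$$

**Theorem 2.** *(a) For $0<k<N$ we have $C^{\rm ext}_{k,w}\le4h_{k,w}$ and*
$$C_w\le\Phi_*(N)\Big(1+\frac{2C^{\rm ext}_{k,w}}{(\psi(N)-\psi(k))^2}\Big)+2C^{\rm ext}_{k,w}.$$
*Also $\mu(B_k)\,C^{\rm ext}_{k,1}\le C_P$. Hence $C_P<\infty$ if and only if $C^{\rm ext}_{k,1}<\infty$.*

*(b) The weak Poincaré inequality holds with*
$$\alpha(r)=\inf\big\{\min\big(\Phi_*(N),\,C_w/w(N)\big):\ \mu(\rho>N)\le r/(1+r)\big\}.$$

For $\mathcal A=\mathbf 1$, part (a) gives
$$C_P\le2\Phi_*\big(k+\sqrt{8h_{k,1}}\big)+8h_{k,1}.\tag{5}$$
Taking $V_0=0$ shows $\Phi_*(N)\le e^{\operatorname{osc}_{B_N}V}\le\Phi(N)$. Also $h_{k,1}\le\sigma_k$, because $p_\omega(u)/p_\omega(r)\le\exp\int_r^u\xi$ for $r<u$. So (5) is strictly better than (1) whenever (1) is finite, and (b) improves (2). In Section 5 we use (b) to obtain the optimal exponent in Wang's example.

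Let $\tau_\omega(t)=\int_t^\infty p_\omega\big/\int_0^\infty p_\omega$. Consider the condition that, for some $K\ge1$ and $b>0$,
$$\tau_\omega(t+u)\le Ke^{-bu^2}\tau_\omega(t)\quad\text{for a.e. }\omega\text{ and all }t,u\ge0.\tag{O}$$

**Theorem 3.** *Let $\mathcal A=\mathbf 1$.*

*(a) If $C_P<\infty$ and (O) holds, then for all $Q$,*
$$W(Q,\mu)^2\le\Big(256\,C_P+\frac{10+4\log K}b\Big)H(Q|\mu).$$

*(b) If $V$ depends only on $\rho$, then Talagrand's inequality holds with a finite constant if and only if $C_P<\infty$ and (O) holds.*

*(c) Both conditions hold if there are $b_0,k>0$ such that $e^{b_0r^2}p_\omega(r)$ is nonincreasing on $[k,\infty)$ for every $\omega$. In Wang's setting this is the case when $\limsup_{r\to\infty}\xi(r)/r<0$.*

### Infinite volume

Let $\nu=\vartheta\,dx$ on $\mathbb R^d$, with $\vartheta>0$. Let $J(x,y)\ge0$ be bounded, symmetric, Borel and of finite range. The inverse temperature is absorbed into $J$. For a bounded Borel set $\Lambda$ and a bounded $h\ge0$, define the probability measure
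$$P^h_\Lambda(d\eta)\propto\exp\big(-\tfrac12\eta^{\otimes2}(J)-\eta(h)\big)\,\mathcal G_\Lambda(d\eta),$$
where $\mathcal G_\Lambda$ has intensity $\nu|_\Lambda$. Put $h_\zeta(x)=\int J(x,y)\,\zeta(dy)$. A law on locally finite measures is a *Gibbs measure* if, for each such $\Lambda$, the conditional law of $\eta|_\Lambda$ given $\eta|_{\Lambda^c}=\zeta$ is $P_\Lambda^{h_\zeta}$.

**Theorem 4.** *For every $d$, $\vartheta$ and $J$ there is exactly one Gibbs measure $\mu$. It satisfies (4) with $\kappa=1$. It also satisfies $\operatorname{Var}_\mu F\le\int\|\nabla F\|^2_{L^2(\eta)}d\mu$ for all $F=f\circ z_{\mathcal P}$ with $f$ bounded Lipschitz and $\mathcal P$ a partition of a bounded set.*

### Origins of the methods

The Prékopa–Leindler inequality in logarithmic coordinates is a classical tool for unconditional functions; see [FM]. Inequality (6) below is a form of Maurey's property $(\tau)$ [Ma, Le]. When $E$ is finite, $\nu(\{x\})\equiv\frac12$ and $V=0$, (4) is the unconditional case of Fathi's Gaussian inequality [F]. For logarithmic costs on spheres, compare [FGSZ].

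Theorem 2 uses the cutoff scheme of [W] and weighted inequalities in the spirit of [CGGR]. Condition (O) is modelled on Gozlan's criterion on the line [G], and the truncation in its proof follows an idea of [CG]. The iteration in Section 7 is Widman's hole-filling argument.

## 3. Two lemmas

Fix refining finite partitions $\mathcal P_n$ that generate the Borel sets of $E$, and write $z_n=z_{\mathcal P_n}$. The first partition may be chosen freely. After deleting the countably many null cells from $E$, all cells have positive $\nu$-measure. This deletion does not affect laws that are absolutely continuous with respect to $\mathcal G$.

**Lemma 1.** *Let $c:[0,\infty]\to[0,\infty]$ be continuous and nondecreasing. Then $\inf_\pi\int c(\mathsf d)\,d\pi$ is attained. It equals the supremum of $Q(f\circ z_n)+Q'(g\circ z_n)$ over all $n$ and all bounded continuous $f,g$ with $f(z)+g(z')\le c(|z-z'|)$. In particular, $W^2$ is jointly convex under mixtures.*

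*Proof.* We have $|z_n(\eta)-z_n(\eta')|\uparrow\mathsf d(\eta,\eta')$. Monotonicity follows from Cauchy–Schwarz, and the limit from martingale convergence of the densities relative to $\eta+\eta'$.

Let $S$ be the stated supremum. It is clearly at most the infimum. By Kantorovich duality, the images of $Q,Q'$ under $z_n$ have a coupling of cost at most $S$. Regular conditional distributions lift it to a coupling of $Q,Q'$.

The injective Borel map $(z_n)_n$ identifies $\mathbb M$ with a Borel subset of the Polish space $\prod_n\mathbb R^{\mathcal P_n}$. There the couplings of $Q,Q'$ form a weakly compact set. Its subsets $\{\pi:\int c(|z_n-z_n'|)\,d\pi\le S\}$ are closed, nonempty and decreasing. By monotone convergence, any $\pi$ in their intersection satisfies $\int c(\mathsf d)\,d\pi\le S$. ∎

The same proof applies to locally finite measures on $\mathbb R^d$, with refining partitions $\mathcal P_n$ of the cubes $[-n,n]^d$.

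The next lemma is known in Euclidean space: see [Ma, OV] for (a) and [Li] for (b).

**Lemma 2.** *Let $\mathcal A=\mathbf 1$.*

*(a) If $W(Q,Q')^2\le C[H(Q|\mu)+H(Q'|\mu)]$ for all $Q,Q'$, then $C_P\le C/4$.*

*(b) For every bounded probability density $g$, $\ W(g\mu,\mu)^2\le4C_P\operatorname{Var}_\mu g$.*

*Proof.* For $F=f\circ z_{\mathcal P}\in\mathcal C$, let
$$f_t(z)=\inf_y\Big\{f(y)+\frac{|z-y|^2}{2t}\Big\},\qquad F_t=f_t\circ z_{\mathcal P}.$$
We use the standard facts about this Hopf–Lax semigroup. It is bounded and Lipschitz in $(t,z)$, it satisfies $\partial_tf_t=-\frac12|\nabla f_t|^2$ a.e., and $(f_t-f)/t\to-\frac12|\nabla f|^2$ boundedly a.e. as $t\downarrow0$. These facts apply because the law of $z_{\mathcal P}$ under $\mu$ has a Lebesgue density.

(a) Suppose $\mu(F)=0$. Take $\varepsilon=2t/C$, $Q=(1+\varepsilon F)\mu$ and $Q'=(1-\varepsilon F)\mu$. The two entropies sum to $\varepsilon^2\mu(F^2)+O(\varepsilon^3)$. Since $F_t(\eta)-F(\eta')\le\mathsf d(\eta,\eta')^2/(2t)$,
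$$-\frac t2\mathcal E(F)+\frac{4t}C\mu(F^2)+o(t)=Q(F_t)-Q'(F)\le\frac{W(Q,Q')^2}{2t}\le\frac{2t}C\mu(F^2)+o(t).$$
Divide by $t$ and let $t\downarrow0$.

(b) Put $\mu_t=(1-t)^2\mu+(1-(1-t)^2)g\mu$ and $y_t=(1-t)\sqrt{\mathcal E(F_t)}$. For a.e. $t\in(0,1)$,
$$\frac d{dt}\mu_t(F_t)\le-\frac{y_t^2}2+2(1-t)\operatorname{Cov}_\mu(F_t,g)\le-\frac{y_t^2}2+2y_t\sqrt{C_P\operatorname{Var}_\mu g}\le2C_P\operatorname{Var}_\mu g.$$
Hence $\mu(gF_1)-\mu(F)\le2C_P\operatorname{Var}_\mu g$. By Kantorovich duality and Lemma 1, the supremum of the left side over $F$ is $\frac12W(g\mu,\mu)^2$. ∎

## 4. Proof of Theorem 1 and the Corollary

Let $f,g$ be real Borel functions on $\mathbb R_+^{\mathcal P_m}$ with $f(z)+g(z')\le\frac\kappa4|z-z'|^2$. Put $F=f\circ z_m$ and $G=g\circ z_m$. We claim that
$$\mu(e^F)\,\mu(e^G)\le1.\tag{6}$$
By monotone convergence we may assume that $f$ and $g$ are bounded above.

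**Step 1: conditioning.** For $A\in\mathcal P_n$ let $\omega_A=\eta|_A/\eta(A)$, and let $\mathcal S_n=\sigma(\omega_A:A\in\mathcal P_n)$. On the full-measure set where all cells have positive mass, $\mathcal S_{n+1}\subset\mathcal S_n$.

Under $\mathcal G$, the restrictions of $\eta$ to different cells are independent Gamma measures. The total mass of a Gamma measure is independent of its normalization. Hence $\mathcal S_n$ is independent of $z_n$ under $\mathcal G$.

It follows that $\mathcal T=\bigcap_n\mathcal S_n$ is independent of every $\sigma(z_n)$. These $\sigma$-fields increase and generate the whole $\sigma$-field. So $\mathcal T$ is $\mathcal G$-trivial, and since $\mu\ll\mathcal G$, it is also $\mu$-trivial.

**Step 2: the conditional inequality.** Let $n\ge m$ and $U=(1-\kappa)\eta(E)-V$. Under $\mu$, given $\mathcal S_n$, the vector $x=(\log\eta(A))_{A\in\mathcal P_n}$ has density $Z^{-1}e^{-\Psi}$. Here $0<Z<\infty$ almost surely, and
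$$\Psi(x)=\kappa\sum_Ae^{x_A}-\sum_A\nu(A)x_A+U(\eta_x),\qquad\eta_x=\sum_Ae^{x_A}\omega_A.$$
Multiplicative convexity says that $x\mapsto U(\eta_x)$ is midpoint convex. Therefore
$$\Psi(x)+\Psi(y)\ge2\Psi\Big(\frac{x+y}2\Big)+\kappa\sum_A\big(e^{x_A/2}-e^{y_A/2}\big)^2.$$
The last term equals $\frac\kappa4|z_n(\eta_x)-z_n(\eta_y)|^2$. Since $n\ge m$, it is at least $F(\eta_x)+G(\eta_y)$. Thus
$$e^{-\Psi((x+y)/2)}\ge\big(e^{F(\eta_x)-\Psi(x)}\big)^{1/2}\big(e^{G(\eta_y)-\Psi(y)}\big)^{1/2}.$$

The Prékopa–Leindler inequality states that nonnegative Borel functions with $h(\frac{x+y}2)\ge\sqrt{u(x)v(y)}$ satisfy $(\int h)^2\ge\int u\int v$. It gives
$$\mu(e^F|\mathcal S_n)\,\mu(e^G|\mathcal S_n)\le1.$$
Let $n\to\infty$. Reverse martingale convergence and Step 1 yield (6).

**Step 3: transport and Poincaré.** For bounded $f,g$, combine (6) with the entropy inequality $Q(F)\le H(Q|\mu)+\log\mu(e^F)$. This gives
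$$Q(F)+Q'(G)\le H(Q|\mu)+H(Q'|\mu).$$
Lemma 1 now gives (4), and Lemma 2(a) gives $C_P\le1/\kappa$.

**Step 4: sharpness.** Let $Q_\lambda$ be the law of $\lambda\eta$ under $\mathcal G$. Its density is $\lambda^{-\theta}e^{(1-1/\lambda)\eta(E)}$, so $H(Q_\lambda|\mathcal G)=\theta(\lambda-1-\log\lambda)$. Since $\rho$ is 1-Lipschitz and $Q_\lambda(\rho^2)=4\theta\lambda$,
$$W(Q_\lambda,Q_{\lambda'})^2\ge4\theta\big(\sqrt\lambda-\sqrt{\lambda'}\big)^2.$$
Taking $\lambda'=1/\lambda$ gives equality in (4). Taking $\lambda'=1$ and $\lambda\to\infty$ shows that 4 is also optimal in Talagrand's inequality. Finally, $\eta(E)$ has variance and energy both equal to $\theta$, and truncating it gives $C_P=1$. ∎

**Proof of the Corollary.** For probability measures, $I=1-\mathsf d^2/8$, so Lemma 1 applies to this cost. Let $I_n=\sum_{A\in\mathcal P_n}\sqrt{\omega(A)\omega'(A)}$. Let $F,G$ be bounded functions of $z_n$ with $F(\omega)+G(\omega')\le-2\theta\log I_n$.

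Define $\tilde F(s\omega)=s(1-e^{-F(\omega)/\theta})$, and define $\tilde G$ likewise. By the arithmetic–geometric mean inequality,
$$\tilde F(s\omega)+\tilde G(s'\omega')\le s+s'-2\sqrt{ss'}\,I_n=\tfrac14|z_n(s\omega)-z_n(s'\omega')|^2.$$
Integrating out the total mass gives $\mathcal G(e^{\tilde F})=\mathcal D(e^F)$. So (6) yields $\mathcal D(e^F)\mathcal D(e^G)\le1$, and we conclude as in Step 3. ∎

## 5. Proof of Theorem 2, and Wang's example

**Local inequality.** Let $V_0$ be $\kappa$-admissible and bounded on $B_N$. The function equal to $0$ on $B_N$ and $+\infty$ elsewhere is multiplicatively convex, because $\eta(E)$ is. So Theorem 1 applies to the normalization of $1_{B_N}e^{V_0}\mathcal G$, which has Poincaré constant at most $1/\kappa$ for $\mathcal A=\mathbf 1$. Comparing $e^V$ with $e^{V_0}$ on $B_N$ and using $\mathcal A\ge\underline a(\rho)$, we obtain
$$\inf_c\mu\big((F-c)^21_{B_N}\big)\le\Phi_*(N)\,\mathcal E(F).\tag{7}$$

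**Exterior inequality.** Muckenhoupt's Hardy inequality [Mu] states that, for positive weights $u,v$ and locally absolutely continuous $g$ with $g(k)=0$,
$$\int_k^\infty g^2u\le4\Big(\sup_{t>k}\int_t^\infty u\int_k^t\frac1v\Big)\int_k^\infty g'^2v.$$
If $F$ vanishes on $B_k$, apply it with $g(r)=F(r^2\omega/4)$, $u=wp_\omega$ and $v=\underline a\,p_\omega$. The point $z_{\mathcal P}(r^2\omega/4)$ moves at unit speed in $r$, so $|g'|\le\|\nabla F\|_{L^2(\eta)}$ a.e. Integrating over $\omega$ gives $C^{\rm ext}_{k,w}\le4h_{k,w}$.

For the same $F$, Cauchy–Schwarz gives $\mu(F)^2\le\mu(B_k^c)\mu(F^2)$. Hence $\mu(B_k)\mu(F^2)\le\operatorname{Var}_\mu F$, and so $\mu(B_k)C^{\rm ext}_{k,1}\le C_P$.

**Gluing.** Let $\ell=\psi(N)-\psi(k)$ and $\chi=\min\{1,(\psi(\rho)-\psi(k))_+/\ell\}$. Then $\chi\in\mathcal C$ and $\langle\mathcal A\nabla\chi,\nabla\chi\rangle\le\ell^{-2}1_{B_N}$ a.s. Let $G=F-c$, where $c$ attains the infimum in (7). Then
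$$\begin{aligned}\mu(w(\rho)G^2)&\le\mu(G^21_{B_N})+\mu(w(\rho)\chi^2G^2)\\&\le\mu(G^21_{B_N})+2C^{\rm ext}_{k,w}\big[\mathcal E(F)+\ell^{-2}\mu(G^21_{B_N})\big].\end{aligned}$$
Together with (7), this proves (a).

**Proof of (b).** Since $1_{B_N}\le w(\rho)/w(N)$, the left side of (7) is also at most $C_w\mathcal E(F)/w(N)$. If $\mu(F)=0$ and $\delta=\mu(\rho>N)$, then
$$\mu(F^2)=\inf_c\mu\big((F-c)^21_{B_N}\big)+\frac{\mu(F1_{B_N^c})^2}{1-\delta}+\mu(F^21_{B_N^c}).$$
The last two terms sum to at most $\frac\delta{1-\delta}\|F\|_\infty^2$. ∎

**The example of [W, §2].** Let $\mathcal A=\mathbf 1$, $q>0$ and
$$V=\text{const}+\frac{2\eta^{\otimes2}(J_1)}{3\eta(E)^{3/2}}+\frac{\eta^{\otimes2}(J_2)}{\eta(E)}+\eta^{\otimes2}(J_3)-(\theta+q)\log(1+\eta(E)),$$
with bounded kernels satisfying $\sup J_1=\sup J_3=0$ and $\sup J_2=1$. Wang states the rate $\alpha(r)=Cr^{-m/(2q)}$, where $m\in\{5,6,8,12\}$ depends on the kernels.

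*In all these cases the weak Poincaré inequality holds with $\alpha(r)=Cr^{-1/q}$. This exponent is optimal for the class.*

Indeed, $p_\omega(r)$ equals $r^{2\theta-1}(1+r^2/4)^{-\theta-q}$ times a nonincreasing, uniformly bounded function. Hence
$$\mu(\rho>N)\le CN^{-2q},\qquad \frac{p_\omega(u)}{p_\omega(r)}\le C\Big(\frac ur\Big)^{-2q-1}\quad(u\ge r\ge1).$$
With $w(r)=\min(1,r^{-2})$,
$$h_{1,w}\le C\sup_{t>1}\int_t^\infty u^{-2q-3}du\int_1^tr^{2q+1}dr<\infty.$$
So $C_w<\infty$. Theorem 2(b), with $N$ of order $r^{-1/(2q)}$, gives the claimed rate for $r<1$. The case $r\ge1$ is trivial.

For optimality take $J_1=J_3=0$, $J_2=1$, and $F=g(\rho/N)$ with $0\ne g\in C_c^\infty(1,2)$. As $N\to\infty$, we have $\operatorname{Var}_\mu F\asymp N^{-2q}$ and $\mathcal E(F)\asymp N^{-2q-2}$. Any valid rate therefore satisfies $\alpha(cN^{-2q})\ge cN^2$ for some $c>0$ and all large $N$.

**Remark on general $\mathcal A$.** We compared with Wang's bound only for $\mathcal A=\mathbf 1$, because Theorem 2.2(1) in the arXiv text of [W] fails for non-scalar $\mathcal A$. It asserts a positive gap whenever
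$$\sup_{t\ge k}\int_t^\infty e^{\int_k^r\xi/\underline a}\,dr\int_k^t\underline a^{-1}e^{-\int_k^r\xi/\underline a}\,dr<\infty,$$
where $\xi$ is the largest radial drift.

Let $E$ have at least two points, and take
$$\mathcal A_\eta\phi=a(\rho)\phi+(1-a(\rho))\,\eta(\phi)/\eta(E).$$
Here $0<a\le1$ is smooth, equals 1 near 0, and equals $1/r$ for large $r$. Choose a smooth radial $V$, constant near 0, with $p_\omega(r)\propto e^{-2\sqrt r}$ for large $r$. Since $\mathcal A_\eta1=1$, we have $\xi=-r^{-1/2}$ and $\underline a=1/r$ for large $r$, and the supremum above is finite. But the functions $e^{\sqrt\rho}g(\rho/N)$ satisfy $\mathcal E(F)/\operatorname{Var}_\mu F=O(1/N)$, so there is no gap. Theorem 2(a) is a valid replacement.

## 6. Proof of Theorem 3

**(a)** Let $Q=f\mu$ with $H:=H(Q|\mu)<\infty$. Then $H=\mu(\varphi(f))$, where $\varphi(x)=x\log x-x+1$. We use the elementary bounds
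$$(x-1)^2\le2e^2\varphi(x)\quad(x\le e^2),\qquad 1\le x\le\tfrac12x\log x\le\varphi(x)\quad(x>e^2).\tag{8}$$

Use the coordinates $(\omega,y)$, where $y=-\log\tau_\omega(\rho)$. Under $\mu$, the variable $y$ is standard exponential and independent of $\omega$. By (O), two points on the same ray satisfy
$$\mathsf d^2=|\rho-\rho'|^2\le(|y-y'|+\log K)/b.$$
In particular $\rho^2\le(y+\log K)/b$, and $\mu(\rho^2)\le(1+\log K)/b$.

We transport $Q$ to a measure with bounded density. Leave the mass on $\{f\le e^2\}$ in place. On $S_j=\{e^j<f\le e^{j+1}\}$, for integers $j\ge2$, proceed as follows:

- If $y>2j$, move $(\omega,y)$ to $(\omega,y-2j)$.
- If $y\le2j$, replace the point by an independent sample from $\mu$.

In both cases the expected squared displacement is at most $(2j+1+2\log K)/b$. Since $j<\log f$ on $S_j$, (8) shows that the resulting law $\tilde Q$ satisfies
$$W(Q,\tilde Q)^2\le(5+2\log K)H/b.$$

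The mass moved along rays from $S_j$ arrives with $\mu$-density at most $e^{j+1}e^{-2j}$. The total density $g$ of the mass moved along rays therefore satisfies $g\le\sum_{j\ge2}e^{1-j}<1$. Also $\mu(g)\le\mu(f1_{f>e^2})\le H$.

The density of $\tilde Q$ is $f1_{f\le e^2}+g+\text{const}$. By (8), its variance is at most
$$2\mu\big((f1_{f\le e^2}-1)^2\big)+2\mu(g^2)\le(4e^2+2)H\le32H.$$
Lemma 2(b) gives $W(\tilde Q,\mu)^2\le128C_PH$. The triangle inequality proves (a).

**(b)** Suppose $W(Q,\mu)^2\le CH(Q|\mu)$ for all $Q$. The triangle inequality and Lemma 2(a) give $C_P\le C/2$. As $V$ is radial, $\tau_\omega(t)=\tau(t)=\mu(\rho>t)$.

Let $t_0$ be the median of $\rho$, and let $u_0=2\sqrt{C_P}$. For $t\ge t_0$ we have $C^{\rm ext}_{t,1}\le2C_P$. Applying this to $F=\min\{1,(\rho-t)_+/u_0\}$ gives $\tau(t+u_0)\le\tau(t)/2$. With $u_1=t_0+u_0$, it follows that $\tau(t+u_1)\le\tau(t)/2$ for all $t\ge0$.

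For $u\ge2u_1$, take
$$Q=\Big(1_{\rho\le t}+\frac{\tau(t)}{\tau(t+u)}1_{\rho>t+u}\Big)\mu .$$
The monotone coupling of the laws of $\rho$ under $\mu$ and $Q$ is optimal on the line. It moves $(t,t+u/2]$ beyond $t+u$. Since $\rho$ is 1-Lipschitz,
$$\frac{u^2}8\tau(t)\le\frac{u^2}4\big(\tau(t)-\tau(t+u/2)\big)\le W(Q,\mu)^2\le C\,\tau(t)\log\frac{\tau(t)}{\tau(t+u)}.$$
So (O) holds with $b=1/(8C)$ and $K=e^{4bu_1^2}$. The converse is (a).

**(c)** For $u\ge r\ge k$ we have $p_\omega(u)/p_\omega(r)\le e^{-2b_0k(u-r)}$. Hence $h_{k,1}\le(2b_0k)^{-2}$, and $C_P<\infty$ by (5).

Also $p_\omega(r+u)\le e^{-b_0u^2}p_\omega(r)$ for $r\ge k$ and $u\ge0$. Hence $\tau_\omega(t+u)\le e^{-b_0u^2}\tau_\omega(t)$ for $t\ge k$. For $t<k\le u$, this gives
$$\tau_\omega(t+u)\le\tau_\omega(u)\le e^{-b_0(u-k)^2}\tau_\omega(t).$$
Since $(u-k)^2\ge u^2/2-k^2$, condition (O) holds with $b=b_0/2$ and $K=e^{b_0k^2}$. For $u<k$ it is trivial with these constants. ∎

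## 7. Proof of Theorem 4

After rescaling, $J(x,y)=0$ for $|x-y|_\infty>1$. Let $\Lambda_n=[-n,n]^d$. Constants $c,C$ depend only on $d$, $\vartheta$ and $\|J\|_\infty$.

**Step 1: moments.** Let $U(\eta)=\frac12\eta^{\otimes2}(J)+\eta(h)$, let $B\subset\Lambda$, and let $0\le t<1$. Scaling the Gamma measure on $B$ gives
$$\mathcal G_\Lambda\big(e^{t\eta(B)-U}\big)=(1-t)^{-\nu(B)}\int\exp\Big(-U\Big(\eta|_{\Lambda\setminus B}+\frac{\eta|_B}{1-t}\Big)\Big)\,d\mathcal G_\Lambda.$$
Since $U$ is increasing in $\eta$, we obtain
$$P^h_\Lambda\big(e^{t\eta(B)}\big)\le(1-t)^{-\nu(B)},\qquad P^h_\Lambda\big(\eta(B)\big)\le\nu(B).\tag{9}$$
The second bound follows from the first as $t\downarrow0$.

**Step 2: dependence on the external field.** Cauchy–Schwarz gives, for bounded $g$,
$$|\eta(g)-\eta'(g)|^2\le\tfrac12\mathsf d(\eta,\eta')^2\,(\eta+\eta')(g^2).\tag{10}$$
Let $P=P^h_\Lambda$, $P'=P^{h'}_\Lambda$ and $g=h'-h$, and let $\|g\|$ denote the norm in $L^2(\Lambda,\nu)$. Using an optimal coupling together with (9) and (10),
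$$S:=H(P|P')+H(P'|P)=P(\eta(g))-P'(\eta(g))\le W(P,P')\,\|g\|.$$
Theorem 1 applies to both $P$ and $P'$, so $W(P,P')^2\le2S$. Hence $W(P,P')\le2\|g\|$ and $S\le2\|g\|^2$. With Pinsker's inequality, we have
$$W(P^h_\Lambda,P^{h'}_\Lambda)\le2\|h-h'\|,\qquad\|P^h_\Lambda-P^{h'}_\Lambda\|_{TV}\le\|h-h'\|.\tag{11}$$
Here $\|\cdot\|_{TV}$ is the supremum over events.

**Step 3: loss of boundary memory.** Let $\mu,\mu'$ satisfy the Gibbs condition for all $\Lambda\subset\Lambda_L$. For $n\le L$, let $\mu_n,\mu_n'$ be the laws of $\eta|_{\Lambda_n}$, and put $D_n=W(\mu_n,\mu_n')^2$. By (9), $D_n\le8\nu(\Lambda_n)$.

Fix $1\le n<L$ and couple $\mu_{n+1},\mu'_{n+1}$ optimally. Let $\zeta,\zeta'$ be the restrictions of the coupled measures to the shell $\Lambda_{n+1}\setminus\Lambda_n$. The cost $\mathsf d^2$ is additive over disjoint regions, and its expected part inside $\Lambda_n$ is at least $D_n$. Therefore
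$$\mathbb E\,\mathsf d(\zeta,\zeta')^2\le D_{n+1}-D_n.\tag{12}$$

By finite range, $\mu_n=\mathbb E\,P_{\Lambda_n}^{h_\zeta}$ and $\mu_n'=\mathbb E\,P_{\Lambda_n}^{h_{\zeta'}}$. Put $\Delta_n=\mathbb E\|h_\zeta-h_{\zeta'}\|^2_{L^2(\Lambda_n,\nu)}$. Convexity and (11) give
$$D_n\le4\Delta_n,\qquad\|\mu_n-\mu_n'\|_{TV}^2\le\Delta_n.\tag{13}$$

For $x\in\Lambda_n$, restrict $\zeta$ and $\zeta'$ to the cube $x+[-1,1]^d$. Let $m_x$ be the sum of the masses of these restrictions, and $\mathsf d_x$ their distance. By (10) and $\mathsf d_x^2\le4m_x$, for every $M\ge1$,
$$|h_\zeta(x)-h_{\zeta'}(x)|^2\le\tfrac12\|J\|_\infty^2\,m_x\mathsf d_x^2\le\|J\|_\infty^2\Big(\frac M2\mathsf d_x^2+2m_x^21_{m_x>M}\Big).$$
By Fubini, $\int_{\Lambda_n}\mathsf d_x^2\,dx\le2^d\mathsf d(\zeta,\zeta')^2$. By (9) and Cauchy–Schwarz, $\mathbb Ee^{m_x/4}\le2^{\vartheta2^d}$, so $\mathbb E[m_x^21_{m_x>M}]\le Ce^{-M/8}$. Combining these with (12) and (13), we get
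$$D_n\le4\Delta_n\le cM(D_{n+1}-D_n)+\varepsilon,\qquad\varepsilon=cL^de^{-M/8}.\tag{14}$$

Rearranging gives $D_n-\varepsilon\le\frac{cM}{1+cM}(D_{n+1}-\varepsilon)$. Iterating up to $L$,
$$D_n\le\varepsilon+\Big(\frac{cM}{1+cM}\Big)^{L-n}8\vartheta(2L)^d.$$
Choose $M=\sqrt L$. Insert this bound for $D_{n+1}$ in (14) and use (13). The result is
$$\|\mu_n-\mu_n'\|_{TV}\le Ce^{-\sqrt L/C}\qquad(1\le n\le L/2).\tag{15}$$

**Step 4: conclusion.** Two Gibbs measures satisfy (15) for every $L$, so they coincide.

For existence, let $\mu^L=P^0_{\Lambda_L}$, with no mass outside $\Lambda_L$. It satisfies the Gibbs condition for all $\Lambda\subset\Lambda_L$, because Gamma measures on disjoint sets are independent. By (15), its marginal on each $\Lambda_n$ is Cauchy in total variation as $L\to\infty$. The limits are consistent, so Kolmogorov's theorem defines a law $\mu$. We have $\mu^L(F)\to\mu(F)$ for every bounded measurable $F$ depending on a bounded region.

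By finite range, each Gibbs kernel maps such functions to functions of the same kind. Hence the Gibbs equations pass to the limit. So do the Poincaré inequality and (6) for bounded $f,g$, both of which hold for $\mu^L$ with $\kappa=1$. Step 3 of Section 4 then gives (4) for $\mu$. ∎
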